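# The genera attaining the lower bound for the number of automorphisms of an arithmetic Riemann surface

Claude

*Autonomous unpublished manuscript*

*Abstract.* Belolipetsky and Jones proved that the largest number $N_{\rm ar}(g)$ of automorphisms of an arithmetic Riemann surface of genus $g$ is at least $4(g-1)$, with equality infinitely often. We find $N_{\rm ar}(g)$ for almost all $g$, and show that equality holds on a set of genera of density $0.3309\ldots$. We also give a necessary and sufficient condition for equality in terms of the factorization of $g-1$. It is valid whenever $g-1$ is square-free, and for all other $g$ outside an explicit set with $O(\sqrt x)$ elements up to $x$.

## 1. Introduction

The largest number of automorphisms of a compact Riemann surface of genus $g\ge2$ lies between the Accola–Maclachlan bound $8(g+1)$ and the Hurwitz bound $84(g-1)$. Belolipetsky and Jones [2] studied the corresponding maximum $N_{\rm ar}(g)$ for surfaces uniformized by arithmetic Fuchsian groups, and proved that
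$$N_{\rm ar}(g)\ge 4(g-1).$$
Call $g$ *extremal* if equality holds. They showed that $p+1$ is extremal for each prime $p\equiv23,47,59 \pmod{60}$, and that $24$ is the least extremal genus.

The case where $g-1$ is prime was completed through the classifications in [3] and [9]; see [4, 6] for results where $g-1$ is the square of a prime. In another direction, Larsen [12] counted the genera attaining the Hurwitz bound. Young [19] showed that the orders of the finite quotients of any triangle group have density zero, and Conder, Verret and Young [5] extended this to all finitely generated groups with no infinite cyclic or infinite dihedral quotient. As far as we know, the extremal genera found so far form a set of density zero. This leaves two questions: how many genera are extremal, and which are they?

For primes $p\equiv\pm11\pmod{24}$ put $c_p=5p(p^2-1)/24$, so that $c_{11}=275$ and $c_{13}=455$. Define $\rho(n)$ by the first line that applies:
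$$
\rho(n)=\begin{cases}
8&\text{if $n$ is divisible by $2$ or $3$,}\\
24/5&\text{if $n$ is divisible by some $c_p$,}\\
22/5&\text{if $n$ is divisible by $605$,}\\
4&\text{otherwise.}
\end{cases}
$$
We prove that for every $g\geq 2$
$$N_{\rm ar}(g)\ge\rho(g-1)\,(g-1),$$
and that equality holds for almost all $g$. The number of exceptions up to $x$ has exact order $x/\sqrt{\log x}$ (Theorem 3.1). It follows that the extremal genera have density $0.3309\ldots$ (Theorem 3.2).

For the second question, Theorem 4.1 gives six explicit conditions on $g-1$, each of which prevents $g$ from being extremal. If none holds, and $g-1$ is square-free or lies outside an explicit set with $O(\sqrt x)$ elements up to $x$, then $g$ is extremal. We do not decide all the remaining genera.

Section 2 collects the background and two lemmas on characters. Section 3 gives the value of $N_{\rm ar}(g)$ for almost all $g$, and Section 4 gives the criterion.

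## 2. Basic facts

Throughout, $n=g-1$, the letters $\ell,p$ denote primes, and $v_\ell$ is the exponent of $\ell$ in $n$. An integer is *powerful* if no prime divides it exactly once.

A Fuchsian group of signature $\sigma=(m_1,\dots,m_k)$ has the presentation
$$\Gamma=\langle\gamma_1,\dots,\gamma_k\mid\gamma_j^{m_j}=\gamma_1\cdots\gamma_k=1\rangle .$$
An *action* of signature $\sigma$ in genus $g$ is a quotient $G=\Gamma/K$ by a normal surface subgroup $K$ of genus $g$. Equivalently, $G$ is a finite quotient in which each $\gamma_j$ has order $m_j$, and
$$|G|=\frac sr\,n,\qquad\text{where}\quad \frac rs=\frac12\Big(k-2-\sum_j\frac1{m_j}\Big)\ \text{ in lowest terms.}\tag{1}$$

If an arithmetic surface of genus $g$ has more than $4n$ automorphisms, then its automorphism group is an action with signature in the set $\Sigma$ listed in the Table at the end. This list comes from [2, §4], and rests on [15, 17, 18]. Conversely, groups of the same signature are isomorphic. So every action of signature $\sigma$ is realized on an arithmetic surface, provided that some arithmetic group has signature $\sigma$.

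The same sources show that such a group exists for each $\sigma\in\Sigma$, except possibly $(2,2,3,m)$. We need $m=3$ and $m=4$. The signature $(2,2,3,3)$ occurs with index $2$ in the arithmetic group $(2,6,6)$. The signature $(2,2,3,4)$ occurs with index $5$ in the arithmetic group $(2,4,6)$, as a point stabilizer for $\gamma_1\mapsto(12)(35)$, $\gamma_2\mapsto(2345)$.

*Definition* 2.1. A homomorphism $\chi:\Gamma\to\mathbf C^*$ is an *admissible character* if $\chi(\gamma_j)\ne1$ for at least three indices $j$. An action $\Gamma/K$ *has* this character if $\chi(K)=1$.

The Table sorts $\Sigma$ by admissible characters, which are found by solving $\prod\chi(\gamma_j)=1$ in roots of unity.

- In *type* $2$ the only admissible character sends every $\gamma_j$ to $-1$.
- In *type* $d=3,4,5$ every admissible character has order divisible by $d$.
- Four further signatures have admissible characters; we call them *mixed*.

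If $\gcd(n,6)=1$, then the mixed signatures and the unstarred signatures of types $3,4,5$ do not occur, because $sn/r$ is not an integer divisible by all the periods.

We use the theorems of Feit–Thompson and Schur–Zassenhaus, Frobenius's normal complement theorem, and the following facts.

**(F1)** If a Sylow $\ell$-subgroup $P$ of $H$ is abelian, then $P\cap H'\cap Z(H)=1$. If also $|H|$ and $|{\rm Aut}\,P|$ share no prime other than $\ell$, then $H$ has a normal $\ell$-complement, so $\ell\nmid|H'|$ [8, IV.2].

**(F2)** If $H$ is $\ell$-soluble, then $O_{\ell',\ell}(H)$ is the intersection of the centralizers of the $\ell$-chief factors. With $P=O_{\ell',\ell}(H)/O_{\ell'}(H)$, the group $H/O_{\ell',\ell}(H)$ acts faithfully on $P/\Phi(P)$ [8, VI.5–6].

**(F3)** If $H$ has dihedral Sylow $2$-subgroups (possibly of order $4$), then $H/O_{2'}(H)$ is a $2$-group, is $A_7$, or lies between $PSL_2(q)$ and $P\Gamma L_2(q)$ with $q$ odd [7]. The non-abelian simple groups of $2$-rank at most $2$ are $PSL_2(q)$, $PSL_3(q)$, $PSU_3(q)$ with $q$ odd, and $PSU_3(4)$, $A_7$, $M_{11}$ [1].

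**(F4)** A proper subgroup of $PSL_2(p)$ is cyclic, dihedral, $A_4$, $S_4$, $A_5$, or lies in a Borel subgroup [8, II.8]. Any three elements of $\mathbf F_p$ are the traces of three matrices in $SL_2(p)$ with product $1$ [14].

**(F5)** In any characteristic, an absolutely irreducible representation of a finite soluble group has degree dividing the group order (Fong–Swan). A finite soluble absolutely irreducible linear group of prime degree $q$ in characteristic $\ell$ has a normal abelian $\ell'$-subgroup whose index exceeds $1$ and divides $q^3(q^2-1)$. This is the diagonal subgroup in the monomial case, and the centre in the primitive case [16, Ch. V].

**(F6)** By the classification of finite simple groups, $\sum|T|^{-\alpha}$ converges for $\alpha>1/3$, the sum being over the non-abelian simple groups $T$. There are $O(\sqrt y)$ powerful numbers up to $y$. The number of integers up to $y$ with all prime factors $\equiv1\pmod d$ has exact order $y/(\log y)^{1-1/\varphi(d)}$ [13].

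The next two lemmas develop the method of [2]. The quotient in the second is also the main tool of [5].

**LEMMA 2.1.** *Suppose that $\Gamma/K$ has an admissible character $\chi$ of order $d$, and let $m$ be the norm of a non-zero ideal $\mathfrak a$ of $\mathbf Z[\zeta_d]$. Then $K$ has a subgroup of index $m$ which is normal in $\Gamma$. In particular, the same signature occurs in genus $mn+1$.*

*Proof.* Send $\gamma_j$ to the affine map $z\mapsto\chi(\gamma_j)z+a_j$, with $a_j=0$ when $\chi(\gamma_j)=1$. This is a homomorphism provided that the $a_j$ satisfy one linear equation. The solutions over $\mathbf Q(\zeta_d)$ form a space of dimension at least $2$, and those with a common fixed point form a line.

Choose a solution in $\mathbf Z[\zeta_d]$ off this line. The image of $\Gamma$ has no fixed point, so it is infinite. Hence $K$ maps onto a non-zero group $I$ of translations. As $K$ is normal, $I$ is an ideal of $\mathbf Z[\zeta_d]$. Take the inverse image of $\mathfrak aI$ in $K$. ∎

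**LEMMA 2.2.** *Suppose that $\ell$ divides $|G|$ exactly once, and divides neither a period nor the order of a non-abelian composition factor of $G$. Then $G$ has an admissible character of order dividing $\ell-1$.*

*Proof.* By (F2), $G/O_{\ell'}(G)=C_\ell\rtimes C_d$ with $d\mid\ell-1$. If $\gamma_j$ is trivial in $C_d$, then it is trivial in this group, since $\ell\nmid m_j$. If at most two $\gamma_j$ were non-trivial, the group would be cyclic of order prime to $\ell$. So a faithful character of $C_d$ is admissible. ∎

## 3. The main results

**LEMMA 3.1.** *$N_{\rm ar}(g)\ge\rho(n)\,n$ for all $g\ge2$.*

*Proof.* The bound $4n$ is [2, Lemma 3.2]. Let $H=\langle a,b\rangle$ be a finite group in which $aba^{-1}b^{-1}$ has order $e>1$, and suppose that an automorphism inverts both $a$ and $b$. Form $G=H\rtimes\langle\tau\rangle$, with $\tau$ of order $2$ inducing this automorphism.

The involutions $a\tau,\tau,b\tau$ generate $G$. Their product $ab\tau$ has square $aba^{-1}b^{-1}$, so it has order $2e$. This is an action of signature $(2,2,2,2e)$, with an admissible character of kernel $H$. By Lemma 2.1 we obtain actions of order $4en/(e-1)$ for all multiples $n$ of
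$$n_0=(e-1)|H|/2e .$$
We make four choices of $H$.

(i) $H=D_4$, of order $8$, generated by two reflections. Here $e=2$ and $n_0=2$.

(ii) $H=A_4$, with $a=(123)$ and $b=(124)$ inverted by $(12)$. Here $e=2$ and $n_0=3$.

(iii) $H$ is the free two-generator group of class $2$ and exponent $11$, of order $11^3$. Here $e=11$ and $n_0=605$.

(iv) $H=PSL_2(p)$ with $p\equiv\pm11\pmod{24}$, so that $3$ is a square mod $p$. Let $\lambda$ be a primitive root, and put
$$a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}1&1\\u&1+u\end{pmatrix},\qquad u=\frac{2-\sqrt3}{(\lambda-\lambda^{-1})^2}.$$
The commutator has trace $2-u(\lambda-\lambda^{-1})^2=\sqrt3$, so it has order $6$ in $H$. The element $a$ has order greater than $2$, and $b$ does not normalize $\langle a\rangle$. Hence $a$ and $b$ generate $H$, by (F4). Conjugation by $\begin{pmatrix}0&1\\-u&0\end{pmatrix}$ inverts both. Here $e=6$ and $n_0=c_p$.

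The signatures with $e=2,6,11$ are arithmetic, and give the ratios $8$, $24/5$, $22/5$. ∎

**LEMMA 3.2.** *If an action $G$ of type $2$ has an admissible character, then $|G|\le\rho(n)\,n$.*

*Proof.* Since $|G|=4en/(e-1)\le8n$, we may assume that $\gcd(n,6)=1$. The kernel $H$ of the character acts with signature $(1;e)$, that is, with a quotient of genus $1$ and a single period $e$. So $H$ contains a commutator $c$ of order $e$. Since $|H|=2en/(e-1)$ is an integer, $e$ is $2$, $3$, $6$ or $11$.

If $e=2$ or $3$, then $|H|=4n$ or $3n$ respectively. In both cases (F1) gives $e\nmid|H'|$, a contradiction.

Let $e=6$, so that $|H|=12n/5$. As $c$ has even order, $H$ has no normal $2$-complement, and its Sylow $2$-subgroups are Klein four-groups. By (F3), $H/O_{2'}(H)$ has a normal subgroup $PSL_2(q)$ with $q\equiv\pm3\pmod8$. This subgroup accounts for the factor $12$ of $|H|$, so it contains the image of $c$, which still has order $6$.

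Hence $q\equiv\pm1\pmod{12}$, and therefore $q\equiv\pm11\pmod{24}$. Every unit mod $24$ has square $1$, so $q$ is a power of a prime $p\equiv q\pmod{24}$. Now $|PSL_2(p)|$ divides $12n/5$. Thus $c_p\mid n$ and $\rho(n)=24/5$.

Let $e=11$, so that $|H|=11n/5$ is prime to $6$. Let $P$ be a Sylow $11$-subgroup.

- If $|P|\ge11^3$, then $605\mid n$.
- If $|P|=11^2$, then (F1) forces $5$ to divide $|H|$, so $275\mid n$.
- If $|P|=11$, then, $G$ being soluble, $G/O_{11'}(G)=C_{11}\rtimes C_d$. Here $d\le2$, because involutions generate $G$. So $H$ maps into $C_{11}$, and $c\in O_{11'}(G)$, which is absurd.

Thus $\rho(n)\ge22/5$. ∎

**THEOREM 3.1.** *We have $N_{\rm ar}(g)\ge\rho(g-1)(g-1)$ for every $g\ge2$. For large $x$, the number of $g\le x$ for which the inequality is strict lies between two positive constant multiples of $x/\sqrt{\log x}$.*

*Proof.* The inequality is Lemma 3.1. The abelianization $C_6\times C_2$ of the group $(2,6,6)$ is an action in genus $2$ with an admissible character of order $6$. By Lemma 2.1,
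$$N_{\rm ar}(g)\ge12n\quad\text{if all prime factors of $n$ are }\equiv1\!\!\pmod3.\tag{2}$$
With (F6), this gives the lower bound for the number of exceptions.

Now let $G$ be an action with $\sigma\in\Sigma$ and $|G|>\rho(n)n$. The signature is not mixed, since mixed signatures have $s/r<8$ and require $\gcd(n,6)>1$. If it has type $2$, then $G$ has no admissible character, by Lemma 3.2. So there is some $d\in\{3,4,5\}$ dividing the order of every admissible character of $G$.

Let $t$ be the product of the orders of the non-abelian composition factors of $G$, and write $|G|=twam$ as follows. The factor $w$ is the powerful part of $|G|/t$. Of the primes dividing $|G|/t$ exactly once, $a$ is the product of those dividing $2310\,t$, and $m$ is the product of the others. No period has a prime factor greater than $11$, so by Lemma 2.2 every prime factor of $m$ is $\equiv1\pmod d$.

For each $t$ there are $O(t^{1/8})$ choices of $a$. So the sum of $b^{-3/4}$ over all possible values $b=twa$ is at most a constant times
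$$\sum_w w^{-3/4}\ \prod_T\big(1-|T|^{-5/8}\big)^{-1},$$
which is finite by (F6).

We count the possible orders $|G|=bm\le y$. By (F6), those with $b\le\sqrt y$ number $O\big(\sum_b y/(b\sqrt{\log y})\big)=O(y/\sqrt{\log y})$. Those with $b>\sqrt y$ number at most $\sum y/b\le y^{7/8}\sum b^{-3/4}$. Take $y=84x$, and note that each order corresponds to boundedly many $n$. ∎

**THEOREM 3.2.** *Let $\delta$ be the density of the integers divisible by none of $2$, $3$, $605$ and the $c_p$. Then $\delta=0.3309\ldots$, and there are constants $C_1,C_2>0$ such that, for large $x$,*
$$\delta x-\frac{C_1x}{\sqrt{\log x}}\ \le\ \#\{g\le x: N_{\rm ar}(g)=4(g-1)\}\ \le\ \delta x-\frac{C_2x}{\sqrt{\log x}} .$$

*Proof.* Apply inclusion–exclusion to $2$, $3$, $605$ and the $c_p$ with $p\le\log x$. The error is $x^{o(1)}$, and the other $c_p$ have $O(x/\log^2x)$ multiples up to $x$. So $\delta$ exists, and $\rho(n)=4$ for $\delta x+O(x/\log^2x)$ integers $n\le x$.

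Every extremal genus has $\rho(n)=4$. By Theorem 3.1, only $O(x/\sqrt{\log x})$ of these $n$ fail to give an extremal genus. The integers in (2) are prime to $30$, so they are among the failures. This proves both inequalities.

The integers divisible by none of $2,3,275,455,605$ have density
$$\frac13\Big(1-\frac{391}{55055}\Big)=0.33096\ldots.$$
The number $c_{37}$ is divisible by $3$, and the $c_p$ with $p\ge59$ remove at most $\frac13\sum1/c_p<4\cdot10^{-5}$. ∎

## 4. Extremal surfaces

We now decide whether an individual genus is extremal. For a prime $p$ write $|PSL_2(p)|=h\,n_p$, where $n_p$ is prime to $6$ and $h$ has no prime factor greater than $3$. Consider the following conditions on $n$.

**(a)** $n$ is divisible by $2$, $3$, $605$ or some $c_p$.

**(b)** $v_\ell\ne1$ for all $\ell\equiv2\pmod3$.

**(c)** $v_5=1$, and $v_\ell\notin\{1,3\}$ for all other $\ell\equiv2\pmod3$.

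**(d)** $v_\ell\ne1$ for all $\ell\equiv3,5\pmod8$, and $v_\ell\notin\{1,3\}$ for all $\ell\equiv7\pmod8$.

**(e)** $v_\ell\notin\{1,3\}$ for all $\ell\equiv4\pmod5$, and $v_\ell\notin\{1,2,3,6,7\}$ for all $\ell\equiv2,3\pmod5$.

**(f)** For some prime $p\ge13$, one of the following holds:

- $n=n_p$ and $h\in\{12,24,36,48\}$;
- $n=5n_p$ and $h\in\{12,24,48,96\}$;
- $n=7n_p$, and either $h=36$, or $h=72$ and $p\equiv\pm1\pmod{36}$;
- $n=n_p/7$ or $n=5n_p/11$, and $h=12$.

*Definition* 4.1. The integer $n$ is *special* if there is a group $T$, trivial or non-abelian simple, such that $sn/r$ is a multiple of $|T|$ for some $\sigma\in\Sigma$, and every prime $\ell>7$ with $v_\ell=1$ divides $|T|$.

Conditions (b)–(e) come from coverings of four actions $Q=\Gamma/\Delta$. The last column below lists the exponents that we call *forbidden*.

| case | $\sigma$ | $Q$ | genus | $d$ | forbidden exponents of $\ell$ |
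|---|---|---|---|---|---|
| B | $(2,2,3,3)$ | $C_6$ | 2 | 6 | $1$ if $\ell\equiv2\ (3)$ |
| C | $(4,6,6)$ | $C_3\times D_4$ | 6 | 6 | $1,3$ if $\ell\equiv2\ (3)$ |
| D | $(2,8,8)$ | $C_8$ | 2 | 8 | $1$ if $\ell\equiv3,5\ (8)$; $\ 1,3$ if $\ell\equiv7\ (8)$ |
| E | $(5,5,5)$ | $C_5$ | 2 | 5 | $1,3$ if $\ell\equiv4\ (5)$; $\ 1,2,3,6,7$ if $\ell\equiv2,3\ (5)$ |

In case C, the generators $\gamma_2,\gamma_3$ project to generating reflections of $D_4$ and to inverse generators of $C_3$. In each case $Q$ has an admissible character of order $d$. We write $P_i$ and $\Delta_i$ for terms of lower central series.

**LEMMA 4.1.** *Let an $\ell'$-group act on a finite $\ell$-group $P$, with $V=P/\Phi(P)$ irreducible. Suppose that $|\Phi(P)|<|V|$ and that all composition factors of $\Phi(P)$ are one-dimensional. Then $\Phi(P)=P'$ is central, and is a quotient module of $\Lambda^2V$.*

*Proof.* The power maps show that every composition factor of $P/P'$ is isomorphic to $V$. So $\Phi(P)=P'$. The module $P_3/P_4$ is a quotient of $V\otimes(P'/P_3)$, so its composition factors have dimension $\dim V$. Hence $P_3=1$, and commutation maps $\Lambda^2V$ onto $P'$. ∎

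**LEMMA 4.2.** *In each of the four cases, and for each prime $\ell\ge5$, the group $\Delta$ has a subgroup of index $\ell^v$ normal in $\Gamma$ if and only if $v$ is not forbidden.*

*Proof.* Call $v$ *attained* if such a subgroup exists. In case E with $\ell=5$, Lemma 2.1 applies with an ideal of norm $5$. So assume that $\ell\nmid|Q|$, and let $f$ be the order of $\ell$ mod $d$. By Lemma 2.1, if $v$ is attained then so is $v+f$. We may therefore assume that $f>1$.

Let $W=H_1(\Delta,\mathbf F_\ell)$. By the Chevalley–Weil formula, a non-trivial linear character $\chi$ of $Q$ occurs in $H_1(\Delta,\mathbf C)$ with multiplicity $\#\{j:\chi(\gamma_j)\ne1\}-2$. The trivial character does not occur. This gives the following.

- In case B, the two faithful characters occur twice each.
- In cases D and E, the four faithful characters occur once each.
- In case C, four linear characters of order $6$ occur once each. The other constituents have degree $2$. They are non-trivial on $C_3$, since the quotient surface by $C_3$ has genus $0$.

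Thus the irreducible constituents of $W$ have dimension $f$, apart from those in case C arising from characters of degree $2$, which have dimension $4$.

Let $\omega\in\Lambda^2W$ be the class of the surface relator. It is $Q$-invariant and non-degenerate. Write $\omega_V$ for its image in $\Lambda^2V$, for a quotient $V$ of $W$.

Under the Lazard correspondence [10], $\Delta/\Delta_4\Delta^\ell$ is the free nilpotent Lie algebra of class $3$ on $W$, modulo one relator with leading term $\omega$. Its lower central factors are therefore
$$W,\qquad\Lambda^2W/\langle\omega\rangle,\qquad L_3(W)/[W,\omega],\tag{3}$$
where $L_3$ denotes the third free Lie power.

If $Z$ is a quotient module of $\Lambda^2V/\langle\omega_V\rangle$, then $\dim V+\dim Z$ is attained. To see this, write $\Gamma/\Delta_3\Delta^\ell=R\rtimes Q$ and factor out the kernel of $R'\to Z$. The inverse image of $\ker(W\to V)$ is now central in the image of $R$ and has exponent $\ell$. Factor out a $Q$-invariant complement to $Z$ in it.

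*Existence.* Since $0$ is attained and we may add $f$, it suffices to attain the following values.

- *$v=3$ in case B.* Let $q$ generate $Q$. The quadratic form $u\mapsto\omega(u,qu)$ on $W^*$ has four variables, so it has a non-trivial zero $u$. The plane $\langle u,qu\rangle$ is invariant and isotropic. Its dual is a quotient $V$ with $\omega_V=0$.
- *$v=3$ in case D, with $\ell\equiv3,5\pmod8$.* On an irreducible quotient $V$ the determinant is $\chi^{1+\ell}\ne1$. So $\omega_V=0$.
- *$v=5$ in cases C, D, E.* Let $V$ afford the four linear characters. They form two inverse pairs, so $\Lambda^2V$ has exactly two trivial constituents. At least one survives modulo $\omega_V$.
- *$v=10,11$ in case E, with $f=4$.* The first two factors in (3) have total dimension $9$. The module $L_3(W)$ has dimension $20$, and its Brauer character takes the value $((-1)^3-(-1))/3=0$ on each non-identity element. So it has four trivial constituents, while $[W,\omega]$ has none. The third factor thus has quotients of dimensions $1$ and $2$.

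*Non-existence.* Let $P$ be a $\Gamma$-invariant quotient of $\Delta$ of order $\ell^v$, with $v$ forbidden. Then $V=P/\Phi(P)$ is a non-zero quotient of $W$, so $v\ge f$. This leaves $v=3$ with $\ell\equiv-1\pmod d$ in cases C, D, E, and $v=6,7$ with $f=4$ in case E.

In both situations $V$ is irreducible of dimension $f$, and Lemma 4.1 applies. By the surface relation, $\Phi(P)$ is a quotient of $\Lambda^2V/\langle\omega_V\rangle$.

If $v=3$, then $V$ is self-dual and occurs once in $W$. Since $\omega$ is invariant and non-degenerate, $\omega_V\ne0$. Hence $\Phi(P)=1$, a contradiction.

If $v=6$ or $7$, then $V=W$, and $Q$ acts trivially on $\Phi(P)$. But $\Lambda^2W/\langle\omega\rangle$ has only one trivial constituent, so $v\le5$, again a contradiction. ∎

In the next lemma and in Lemma 4.5 we have $\gcd(n,6)=1$, so $|G|$ and $s$ have the same $\{2,3\}$-part. By (1), $s$ divides twice the least common multiple of the periods. Hence a Sylow $2$-subgroup $S$ of $G$ has a cyclic subgroup of index at most $2$, as Kulkarni [11] observed. By (F3), every non-abelian composition factor has order divisible by $12$. No $s$ is divisible by $144$, so $G$ has at most one such factor.

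**LEMMA 4.3.** *Suppose that $\gcd(n,6)=1$, and that an action $G$ with $\sigma\in\Sigma$ has an admissible character. Then one of* (a)–(e) *holds.*

*Proof.* In type $2$, Lemma 3.2 gives (a). Otherwise $\sigma$ is starred. If $G$ were insoluble, then $s$ would be divisible by $12$ times the $\{2,3\}$-part of the order of the character. By the Table this never happens; for $(2,18,18)$, note that the order is divisible by $6$. So $G$ is soluble.

*Type* $3$. By Lemma 2.2, no prime $\ell\equiv2\pmod3$, $\ell\geq5$, divides $|G|$ exactly once. So (b) holds, unless $\sigma=(4,6,6)$ and $v_5=1$.

In that case the character has order $6$. By (F1) its kernel has a normal $2$-complement $N$, of order $n/5$. The group $Q=G/N$ has order $24$, and has a normal Sylow $2$-subgroup containing an element of order $4$. It is not $SL_2(3)$, since it has a character of order $6$. So $Q=C_3\times S$. The group $S$ is generated by two involutions whose product has order $4$, so $Q$ is the action in case C.

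*Type* $4$, *and* $(2,5,20)$. For $(2,4,12)$ the kernel of the character has signature $(1;3)$, which was excluded in the proof of Lemma 3.2.

For the other signatures $3\nmid|G|$. Every subgroup of $S$ has at most two generators, so its automorphism group is a $\{2,3\}$-group. By Frobenius's theorem $G$ has a normal $2$-complement $N$. Thus $S$ is a quotient of $\Gamma$ in which the order of $\gamma_j$ is the $2$-part of $m_j$. This excludes $(2,5,20)$, where $\gamma_1$ would generate a group of order $8$.

In type $4$, the group $S$ has a quotient $C_4$. So it is cyclic, or abelian of type $(|S|/2,2)$, or modular. In the last two cases the elements of order less than $|S|/2$ form a subgroup of index $2$, so exactly two periods must equal $|S|/2$. For $(2,4,8)$, $(2,8,8)$, $(2,8,16)$, $(4,4,4)$ the number of such periods is $1,0,1,3$ respectively. Hence $S$ is cyclic and some period equals $|S|$. So $\sigma=(2,8,8)$, and $Q=G/N$ is the action in case D.

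*Cases C and D.* Here $N=\Delta/K$ has order prime to $6$. Suppose that the exponent $v$ of $\ell$ in $|N|$ is forbidden, so that $v\le3$. Let $X$ be an $\ell$-chief factor of $G$. By Clifford's theorem and (F5), $N$ acts on $X\otimes\overline{\mathbf F}_\ell$ through at most three linear characters, which $Q$ permutes.

If one of them is non-trivial, then a subgroup $Q_0$ of index at most $3$ in $Q$ fixes a non-zero element of $H^1(\Delta,\mathbf F_p)$ for some $p\ge5$. Such a subgroup is normal. So $H_1(\Delta,\mathbf C)$ contains a linear character of order at most $3$, contrary to the description in Lemma 4.2.

Thus $N$ centralizes every $X$, and by (F2) it has a normal $\ell$-complement. This contradicts Lemma 4.2. So (c) or (d) holds.

*The remaining signatures of type* $5$. An action of signature $(2,5,10)$ has a subgroup of index $2$ with signature $(5,5,5)$. So assume that $\sigma=(5,5,5)$ and $|G|=5n$. Suppose that $v=v_\ell$ is forbidden in case E. Then $\ell\ge7$, and $v<2f$, where $f\in\{2,4\}$ is the order of $\ell$ mod $5$.

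By (F5), the absolutely irreducible constituents of an $\ell$-chief factor $X$ have degree $1$, $5$ or $7$. As $G$ is generated by elements of order $5$, it has no non-trivial quotient of order prime to $5$. So (F5) excludes degree $7$. In degree $5$ it shows that $G$ induces an $\ell'$-group on $X$. In degree $1$, either $X$ is trivial, or $G$ induces $C_5$ and $\dim X=f$.

By (F2), $G/O_{\ell'}(G)=P\rtimes A$, where $|P|=\ell^v$ and $A$ is an $\ell'$-group acting faithfully on $V=P/\Phi(P)$. The module $V$ has no trivial constituent, since $\ell\nmid|G:G'|$. As $v<2f$, it is irreducible, of dimension $f$ or $5$.

If $\dim V=f$, then $A=C_5$. No $\gamma_j$ is trivial in $A$, for otherwise $P\rtimes A$ would be cyclic of order $5$. So we are in case E, and Lemma 4.2 is contradicted.

If $\dim V=5$, then $f=4$ and $v\in\{6,7\}$, and $A$ acts trivially on the composition factors of $\Phi(P)\neq1$. Lemma 4.1 gives a non-zero invariant alternating form on $V$. This is impossible on an irreducible module of odd dimension. Hence (e) holds. ∎

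**LEMMA 4.4.** *If* (f) *holds, then $N_{\rm ar}(g)>4n$.*

*Proof.* Let $T=PSL_2(p)$. We use the following signatures. In each case the hypothesis ensures that $T$ has elements of the required orders, and (1) gives the stated $n$.

| $n$ | $h$ | signatures, in the same order |
|---|---|---|
| $n_p$ | $12,24,36,48$ | $(2,2,2,3),\ (3,3,4),\ (2,3,9),\ (2,3,8)$ |
| $5n_p$ | $12,24,48,96$ | $(2,2,3,4),\ (2,2,3,4),\ (3,3,8),\ (2,3,16)$ |
| $7n_p$ | $36,72$ | $(2,2,2,9),\ (2,4,18)$ |
| $n_p/7$ | $12$ | $(2,3,7)$ |
| $5n_p/11$ | $12$ | $(2,3,11)$ |

For each triangle signature, (F4) gives elements of $T$ of orders $m_1,m_2,m_3$ with product $1$. They do not lie in a cyclic or Borel subgroup, since $m_3\nmid{\rm lcm}(m_1,m_2)$. They do not generate a dihedral group, since at most one is an involution. They do not generate $A_4$, $S_4$ or $A_5$, since either $m_3>5$ or the signature is $(3,3,4)$. So they generate $T$.

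For $(2,2,2,m)$ with $m=3$ or $9$, the same argument gives a generating triple of orders $2,m,(p+1)/2$. (When $m=9$ we have $h=36$, so $p\ne17$.) The third element lies in a dihedral subgroup of order $p+1$, and is a product of two involutions of $T$.

For $(2,2,3,4)$ take the elements
$$\begin{pmatrix}0&-1\\2&0\end{pmatrix},\qquad\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&-1\end{pmatrix}$$
of $PGL_2(p)$. They have orders $2,2,3$, and their product has order $4$. The last two generate $T$. The first lies in $T$ when $h=24$ and outside $T$ when $h=12$. In both cases the group generated has order $24n_p$. ∎

**LEMMA 4.5.** *Suppose that $\gcd(n,6)=1$, and that an action $G$ with $\sigma\in\Sigma$ has no admissible character. Then $n$ is special. If $n$ is also square-free, then one of* (b), (c), (e), (f) *holds.*

*Proof.* Let $T$ be the non-abelian composition factor of $G$, or the trivial group if there is none. Let $\ell>7$ have $v_\ell=1$. If $\ell$ divides no period, then it divides $|T|$ by Lemma 2.2.

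Otherwise $\ell=11$, and $\sigma$ is $(2,3,11)$ or $(2,2,2,22)$. In the first case $G$ is perfect, so it maps onto $T$, and $\gamma_3$ has order $11$ in $T$. In the second case $|G|$ is twice an odd number, so $G$ has a character of order $2$. This is non-trivial on every $\gamma_j$, contrary to hypothesis. Thus $n$ is special.

Now let $n$ be square-free. If $T=1$, then $n\mid35$, and (b) or (c) holds. So let $T\ne1$. Then $12\mid s$. By the Table, either $\sigma$ is $(2,3,7)$ or $(2,3,11)$, or the periods involve only the primes $2$ and $3$, and
$$s/r\in\{12,\ 24,\ 36,\ 48,\ 24/5,\ 48/5,\ 96/5,\ 36/7,\ 72/7\}.$$

We claim that $|G|/|T|$ has no prime factor $\ell\ge5$. If $\ell$ divides no period, then $\ell^2\nmid|G|$ and Lemma 2.2 applies. If $\sigma=(2,3,\ell)$, then $G$ is perfect and maps onto $T$, whose order is divisible by $12\ell$. The kernel has order $1$ or $\ell$. In the latter case it is central and the Sylow $\ell$-subgroups have order $\ell^2$, contradicting (F1). This proves the claim.

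Write $|T|=ht$, where $h$ is the $\{2,3\}$-part. Then $12\mid h\mid s$. By the claim, $n=rt$, except that $n=t/7$ for $(2,3,7)$ and $n=5t/11$ for $(2,3,11)$. In particular $t$ is square-free, except that $49$ or $121$ may divide it when $h=12$.

Since $h$ divides $96$ or $72$, the list in (F3) leaves only $A_6$, $A_7$ and $PSL_2(p)$ with $p\ge5$. For $A_6$ and $A_7$ we have $s/r=72/7$, so $n$ is $35$, which satisfies (c), or $245$, which is not square-free. So let $T=PSL_2(p)$ and $t=n_p$. If $r\ne7$, the relation $12\mid h\mid s$ gives one of the alternatives in (f).

If $r=7$, then $9$ divides a period, so the Sylow $3$-subgroups of $G$ are cyclic of order $9$. Suppose that $9\nmid h$. The quotient of $G$ by its soluble radical embeds in $PGL_2(p)$, so the radical has order $3$ or $6$. Hence $G$ has a normal subgroup $Y$ of order $3$, which is its only subgroup of that order. The centralizer $C$ of $Y$ has index at most $2$, so $3$ divides $|C'|$. Then $Y\le C'\cap Z(C)$, contradicting (F1).

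So $h=36$ or $72$. If $h=72$, then $G=T$ and $\sigma=(2,4,18)$, and an element of order $18$ forces $p\equiv\pm1\pmod{36}$.

Thus (f) holds if $p\ge13$. For $p=5,7,11$ the square-free values obtained are $5,7,35,55$, each of which satisfies (b), (c) or (e). ∎

Together these lemmas give the criterion.

**THEOREM 4.1.** *Let $g\ge2$ and $n=g-1$. If one of* (a)–(f) *holds, then $N_{\rm ar}(g)>4(g-1)$. If $n$ is square-free, or is not special, then*
$$N_{\rm ar}(g)=4(g-1)\iff\text{none of (a)–(f) holds.}$$
*The number of special $n\le x$ is $O(\sqrt x)$.*

*Proof.* Lemma 3.1 deals with (a), so assume that $\gcd(n,6)=1$. If (b), (c), (d) or (e) holds, intersect the subgroups given by Lemma 4.2 for the various primes, in case B, C, D or E respectively. This produces a normal surface subgroup of genus $g$, of index $n$ in $\Delta$ (index $n/5$ in case C). The corresponding action has order $6n$, $24n/5$, $8n$ or $5n$. Lemma 4.4 deals with (f). The converse follows from Lemmas 4.3 and 4.5.

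If $n$ is special, then $sn/r=|T|aw$, with $w$ powerful and $a$ a square-free divisor of $2310\,|T|$. For each $T$ there are $O(|T|^{1/10})$ choices of $a$, and $O(\sqrt{x/|T|})$ choices of $w$. The sum over $T$ converges by (F6). ∎

*Example* 4.1. The extremal genera up to $100$ are exactly
$$24,\ 30,\ 48,\ 54,\ 60,\ 78,\ 84,\ 86.$$
The only integers below $100$ that are prime to $6$ and not square-free are $25$ and $49$, and both satisfy (b). So Theorem 4.1 decides every case.

*Example* 4.2. Condition (f) cannot be omitted. The integer $145=n_{29}/7$ satisfies none of (a)–(e), but $PSL_2(29)$ is a Hurwitz group of genus $146$.

*Example* 4.3. Some hypothesis on $n$ is needed in the equivalence. The permutations $(34)$, $(12)(34)$, $(234)$ define an action of $S_4$ of signature $(2,2,3,4)$ in genus $6$. The quotient surface by the normal four-group has genus $0$, so every constituent of the homology mod $17$ has dimension $3$. Hence there is an action of order $24n/5$ with $n=5\cdot17^3$. This special integer satisfies none of (a)–(f).

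Thus the genera left undecided here are those for which $g-1$ is special, is not square-free, and satisfies none of (a)–(f).

## Table: Signatures $\sigma\in\Sigma$, each followed by $s/r$

| class | signatures |
|---|---|
| type 2 | $(2,2,2,2e)$ $\ 4e/(e-1)$, for $e=2,3,4,5,6,7,9,11$ |
| type 3, starred | (2,3,12) 24; (2,3,18) 18; (2,6,6) 12; (2,18,18) 36/7; (3,3,6) 12; (3,3,9) 9; (3,6,6) 6; (4,6,6) 24/5; (2,2,3,3) 6 |
| type 3, unstarred | (2,3,24) 16; (2,3,30) 15; (2,6,12) 8; (2,9,18) 6; (3,3,12) 8; (3,3,15) 15/2; (3,4,6) 8; (3,4,12) 6; (3,6,18) 9/2 |
| type 4, starred | (2,4,8) 16; (2,4,12) 12; (2,8,8) 8; (2,8,16) 32/5; (4,4,4) 8 |
| type 4, unstarred | (4,4,6) 6 |
| type 5, starred | (2,5,10) 10; (2,5,20) 8; (5,5,5) 5 |
| type 5, unstarred | (2,5,30) 15/2; (2,10,10) 20/3 |
| mixed | (2,7,14) 7; (2,12,12) 6; (2,12,24) 16/3; (2,15,30) 5 |
| no admissible character | (2,3,7) 84; (2,3,8) 48; (2,3,9) 36; (2,3,10) 30; (2,3,11) 132/5; (2,3,14) 21; (2,3,16) 96/5; (2,4,5) 40; (2,4,6) 24; (2,4,7) 56/3; (2,4,10) 40/3; (2,4,18) 72/7; (2,5,5) 20; (2,5,6) 15; (2,5,8) 80/7; (2,6,8) 48/5; (2,7,7) 28/3; (3,3,4) 24; (3,3,5) 15; (3,3,7) 21/2; (3,3,8) 48/5; (3,4,4) 12; (3,5,5) 15/2; (3,8,8) 24/5; (4,4,5) 20/3; (4,4,9) 36/7; (4,5,5) 40/7; (2,2,2,3) 12; (2,2,2,5) 20/3; (2,2,2,7) 28/5; (2,2,2,9) 36/7; (2,2,3,4) 24/5; (2,2,3,5) 30/7 |
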